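\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\begin{document}

\title{Uniqueness of the Non-Phantom Cosmological History with Collisional Matter Fluid in Exponential Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the flat Friedmann-Robertson-Walker solutions of viable $F(R)$ gravity with radiation and collisional or ordinary matter, using the full nonlinear equations. For the curvature corrected exponential model, numerical work has indicated that the effective equation of state parameter $\omega_{eff}$ never crosses the phantom divide in the matter domination era and before. We prove that, among all solutions with a matter era, this is true for exactly one. This solution extends to the big bang, has no dark energy oscillations at any order of the high redshift expansion, and obeys $\omega_{eff}>-0.06$ for all $z\geq 3$. Every other solution with a matter era reaches $\omega_{eff}<-3\times 10^{4}$ at a finite redshift. This includes the solution selected by the initial conditions of the numerical work. The result follows from a classification of the past behavior of all expanding ghost-free solutions, for a class of models which also contains the uncorrected exponential and the Hu-Sawicki models. In these two models we prove that all solutions with a matter era, with at most one exception, have a sudden curvature singularity.
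\end{abstract}

\section*{Introduction}

The late time acceleration of the universe \cite{riess} can be given a geometric origin in $F(R)$ gravity \cite{defelice}. The standard viable models, such as the Hu-Sawicki \cite{hu} and the exponential \cite{cognola,linder} ones, approach the $\Lambda$CDM model at large curvature. Their additional scalar mode is then very heavy, and the dark energy oscillates rapidly during the matter domination era.

In linear theory these oscillations grow towards the past \cite{starobinsky,tsujikawa,elizalde}. Numerical and semi-analytic studies found that they end in a curvature singularity for a wide range of initial conditions \cite{appleby,frolov,abs}. Bamba et al.\ \cite{bamba} added a small $R^{1/3}$ term to the exponential model in order to keep the frequency bounded in redshift. Oikonomou, Karagiannakis and Park \cite{okp} integrated this model with collisional matter \cite{kleidis} for $z\leq10$, from one choice of initial conditions. They found that collisions enhance the oscillations, and concluded that the effective equation of state parameter nevertheless does not cross the phantom divide. Oscillations and phantom crossings have since been examined in further models \cite{oliveros,oo,noot}, and the phase space has been analyzed with dynamical systems methods \cite{chatto,chakraborty}. To our knowledge, it has not been determined which initial conditions avoid the phantom regime, or the singularity, at all earlier times.

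In this paper we answer this question. Let $T=\rho-3p$ be the matter trace, so that general relativity gives $R=T+4\Lambda$ in the units used below. We say that a solution \emph{has a matter era} if $R\geq T/2$ at some redshift $z\geq10$, which is a very weak requirement. Our main result is the following.

\begin{quote}
\emph{In the model of \cite{okp}, exactly one solution with a matter era does not cross the phantom divide for $z\geq 3$. It obeys $\omega_{eff}>-0.06$ for $3\leq z<\infty$. Every other solution with a matter era, including the one with the initial conditions of \cite{okp}, has $\omega_{eff}<-3\times10^4$ at some $z>9$.}
\end{quote}

Several ingredients have precedents. A non-oscillating branch appears perturbatively in \cite{starobinsky,appleby}, and iterative approximations at high redshift are reviewed in \cite{defelice}. The freezing of a scalar in the radiation era \cite{damour}, its violent rebound from a steep potential \cite{erickcek}, and the removal of the singularity by an infinite barrier \cite{miranda} are known mechanisms. We use the relative energy idea of \cite{dafermos}, and we construct a solution from its asymptotic expansion, in the spirit of \cite{rendall}. What is new is the proof that the non-oscillating branch is an exact solution, its uniqueness without any smallness assumption, and the classification and fate of all the other solutions.

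In section 1 we recall the equations of motion. In section 2 we specify the models and the matter content, classify the solutions, construct the distinguished one and prove the statements about the phantom divide. Section 3 compares the results with earlier work and states their limits, and the conclusions follow.

\section{Overview of the $F(R)$ Cosmological Dynamics}

We work in the Jordan frame and in the metric formalism, with action
\begin{equation}
\mathcal{S}=\frac{1}{2\kappa^2}\int \mathrm{d}^4x\sqrt{-g}\,F(R)+S_m ,
\end{equation}
and a flat expanding Friedmann-Robertson-Walker metric with scale factor $a=1/(1+z)$. We set $\kappa^2=1$. Subscripts $R$ denote derivatives with respect to $R=6(2H^2+\dot H)$, and a prime denotes $\mathrm{d}/\mathrm{d}\ln a$. The Friedmann equation is
\begin{equation}
3F_RH^2+3H\dot F_R=\rho+\tfrac12(RF_R-F),
\end{equation}
where $\rho$ is the total density of matter and radiation. We introduce
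\begin{equation}
\theta=3H^2,\qquad \phi=F_R,\qquad \psi=1-\phi,\qquad U=RF_R-F,\qquad s=\phi+\phi' ,
\end{equation}
and note that $\mathrm{d}U=R\,\mathrm{d}\phi$. The equations of motion become a first order system for $(\phi,\theta)$,
\begin{equation}\label{sys}
\theta s=\rho+\tfrac12U,\qquad \theta'=R-4\theta .
\end{equation}
Matter conservation gives $T=\rho'+4\rho$. Differentiating the first equation, we get
\begin{equation}\label{trace}
\theta s'=T+2U-\tfrac12R(\phi+s).
\end{equation}
In terms of the dark energy density $y=\theta-\rho$, the system (\ref{sys}) reads
\begin{equation}\label{ysys}
y=\Phi[y]\equiv\tfrac12U+(\rho+y)(\psi+\psi'),\qquad R=T+y'+4y .
\end{equation}
The dark energy and the effective equation of state parameters are
\begin{equation}\label{omegas}
\omega_{DE}=-1-\frac{y'}{3y},\qquad \omega_{eff}=-1-\frac{\theta'}{3\theta}=\frac13\Big(1-\frac R\theta\Big).
\end{equation}

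\section{Cosmological Evolution with Collisional Matter at All High Redshifts}

\subsection{Viable Exponential Gravity and Related Models}

We choose units in which the present rest mass density of matter is one. The mass scale of \cite{bamba,okp} is then $\tilde m^2=1/3$, and their variable $y_H$ equals $y$. The curvature corrected exponential model, with the parameters of these references, is\footnote{The exponent is printed with a positive sign in \cite{okp}. We use the sign of the original model \cite{bamba}.}
\begin{equation}\label{model}
F=R-2\Lambda\big(1-e^{-R/\Lambda}\big)-3kR^{1/3},\qquad \Lambda=\frac{7.93}{3},\qquad k=\frac{\Lambda}{3000}.
\end{equation}
For this model
\begin{equation}\label{psiU}
\psi=kR^{-2/3}+2e^{-R/\Lambda},\qquad U=2\Lambda+2kR^{1/3}-2(R+\Lambda)e^{-R/\Lambda}.
\end{equation}
The exponential terms are controlled by
\begin{equation}\label{expsmall}
2(R/\Lambda)^3e^{-R/\Lambda}\leq10^{-3}\,kR^{-2/3}\qquad\text{for } R\geq73,
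\end{equation}
since the ratio of the two sides is decreasing there and is about $0.85$ at $R=73$.

Most of our arguments apply to any smooth $F$ with the following properties, where $f=F-R+2\Lambda$ and $C$, $C_j$ denote positive constants.
\begin{itemize}
\item[(A)] There is $R_0>0$ with $F_R(R_0)=0$ and $F(R_0)\leq0$. Moreover $F_{RR}>0$ on $[R_0,\infty)$, and $F_{RR}$ is non-increasing for large $R$.
\item[(B)] For large $R$ and all $j\geq0$, either $|\partial_R^jf|\leq C_jR^{\alpha-j}$ and $F_{RR}\geq R^{\alpha-2}/C$ with some $\alpha<2/3$ (power type), or $|\partial_R^jf|\leq C_je^{-R/R_e}$ and $F_{RR}\geq e^{-R/R_e}/C$ with some $R_e>0$ (exponential type).
\end{itemize}
The ghost-free range $R_0<R<\infty$ corresponds to $0<\phi<1$, and in it
\begin{equation}\label{Ubound}
0\leq U\leq CR^{2/3}.
\end{equation}
The model (\ref{model}) and its uncorrected version $k=0$ belong to this class. So does the Hu-Sawicki model
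\begin{equation}\label{HS}
F=R-2\Lambda+\frac{2\Lambda}{1+(R/b\Lambda)^m},\qquad m=1,2,\dots,\qquad 0<b\leq1 ,
\end{equation}
for which we keep the same $\Lambda$. Indeed, in the exponential models and for $m=1$, $F$ is convex, vanishes at $R=0$ and initially decreases. For $m\geq2$, it is convex on $[b\Lambda,\infty)$, and $F\leq0$, $F_R\leq0$ at $R=b\Lambda$.

\subsection{The Collisional Matter Fluid}

Collisional matter \cite{kleidis} has rest mass density $a^{-3}$, pressure $wa^{-3}$ and internal energy $\Pi_0-3w\ln a$ per unit mass. Including radiation, with $\chi=3.1\times10^{-4}$, we have
\begin{equation}
\rho=a^{-3}(1+\Pi_0-3w\ln a)+\chi a^{-4},\qquad T=\frac{c}{a^{3}},\qquad c=1+\Pi_0-3w-3w\ln a .
\end{equation}
We allow any $0\leq w\leq1$ and $\Pi_0\geq w$. This covers ordinary dust, $w=\Pi_0=0$, and the value $\Pi_0=1/\Omega_M-1\simeq2.58$ of \cite{okp}. We consider throughout $z\geq3$, that is $a\leq1/4$. There $c$ is non-increasing and $c\geq1+2w$. With $\beta=3w/c\in[0,1]$ we obtain
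\begin{equation}\label{matter}
T\geq a^{-3},\qquad T'=-(3+\beta)T,\qquad \beta'=\beta^2,\qquad T\leq\rho\leq(2+\chi/a)T .
\end{equation}
Also $S\equiv a^4\rho=\chi+O(a|\ln a|)$ and $S\geq\chi$.

By a \emph{solution} we mean a maximal solution of (\ref{sys}) in the region $0<\phi<1$, $\theta>0$, $0<a\leq1/4$. For given matter content, the solutions form a two-parameter family. We denote by $a_0\geq0$ the lower end of the interval of existence.

\subsection{The Possible Beginnings of the Cosmological Evolution}

With $P=a^4\theta$, the system (\ref{sys}) takes the form
\begin{equation}\label{mono}
\frac{\mathrm{d}P}{\mathrm{d}a}=a^3R,\qquad \frac{\mathrm{d}(a\phi)}{\mathrm{d}a}=s=\frac{S+\frac12a^4U}{P}.
\end{equation}
Both right hand sides are positive, so $P$ and $a\phi$ have limits as $a\to a_0$. Let $P_0\geq0$ be the limit of $P$.

Suppose first that $a_0>0$, so that $\phi$ has a limit $\phi_0\in[0,1]$. If $\phi_0<1$, then $R$ is bounded. In this case $P_0=0$ would give $P\leq C(a-a_0)$, and $s$ would not be integrable, contradicting (\ref{mono}). Hence $P_0>0$, and maximality forces $\phi_0=0$. If $\phi_0=1$, then $R\to\infty$. If in addition $U$ were unbounded or $P_0=0$, we would have $s\to\infty$. Then $\phi$ would increase from the value $1$, which is impossible. So $U$ is bounded and $H$ has a finite positive limit.

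Suppose now that $a_0=0$. Since $a\phi\to0$,
\begin{equation}\label{integral}
\phi(a)=\frac1a\int_0^a\frac{S+\frac12u^4U}{P_0+\Sigma(u)}\,\mathrm{d}u,\qquad \Sigma(a)=\int_0^au^3R\,\mathrm{d}u=P-P_0 .
\end{equation}
This gives $1>\phi\geq\chi/P$, so $P_0\geq\chi$. By (\ref{Ubound}) and H\"older's inequality,
\begin{equation}\label{holder}
\int_0^au^4U\,\mathrm{d}u\leq C\,\Sigma(a)^{2/3}a^{7/3}.
\end{equation}
Therefore $\phi\to\phi_0=\chi/P_0\in(0,1]$. For given $\phi_0<1$, the functions $R(\phi)$ and $U(\phi)$ are smooth near $\phi_0$. The right hand side of (\ref{integral}) is then a contraction on a small ball about $\phi_0$ in $C[0,a_*]$ for small $a_*$, with Lipschitz constant $O(a_*^4)$. So there is exactly one such solution. We have shown the following.

\medskip
\noindent\textbf{Result 1.} \emph{Under (A) and (B), every solution is of exactly one of four types:}
\begin{itemize}
\item[(I)] \emph{$a_0=0$ and $\phi\to1$, that is, $R\to\infty$ at the big bang.}
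\item[(II)] \emph{$a_0=0$ and $\phi\to\phi_0\in(0,1)$. There is exactly one solution for each $\phi_0$.}
\item[(III)] \emph{$a_0>0$ and $\phi\to0$, so the solution emerges from the ghost boundary $F_R=0$.}
\item[(IV)] \emph{$a_0>0$ and $R\to\infty$ with $H$ finite, a sudden singularity. This requires $U$ to be bounded.}
\end{itemize}

The contraction argument fails for type I, because $R(\phi)$ is singular at $\phi=1$. The next two subsections treat this case.

\subsection{An Energy Inequality for the Dark Energy Oscillations}

We compare a solution $\theta$ with a reference history $h(a)>0$, defined for small $a$. Its curvature is $\bar R=h'+4h$, and bars denote quantities computed from $\bar R$. The residual
\begin{equation}
\varrho=\frac{\rho+\frac12\bar U}{h}-\bar s
\end{equation}
vanishes when $h$ is itself a solution. We assume that, as $a\to0$,
\begin{equation}\label{ref}
\bar R\to\infty,\qquad r\equiv\bar R/h\to0,\qquad \bar R'/\bar R\to-3,\qquad \bar s\to1,\qquad \bar s'\to0 .
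\end{equation}
We put $\delta=R-\bar R$, $\eta=\phi-\bar\phi$, $\nu=F_{RR}(\bar R)$ and
\begin{equation}\label{BJ}
B=U-\bar U-\bar R\eta=\int_{\bar R}^R(u-\bar R)F_{RR}(u)\,\mathrm{d}u\geq0,\qquad J=-\bar R'(\nu\delta-\eta).
\end{equation}
Differentiation gives
\begin{equation}\label{Bprime}
B'=\delta\,\eta'-J .
\end{equation}
For small $a$ and \emph{every} $R>R_0$ we claim that
\begin{equation}\label{virial}
J\geq0,\qquad \tfrac32\eta\delta+J\geq3B .
\end{equation}
For large $\bar R$, the function $F_{RR}$ is at least $\nu$ on $[R_0,\bar R]$ and is non-increasing on $[\bar R,\infty)$. Hence $\eta\leq\nu\delta$ and $J\geq0$. If $\delta\geq0$, Chebyshev's integral inequality gives $B\leq\frac12\eta\delta$, which suffices. If $\delta<0$, then $\eta\delta-B=\int_R^{\bar R}(u-R)F_{RR}\,\mathrm{d}u\geq\frac12\nu\delta^2$, so
\begin{equation}
\tfrac32\eta\delta+J-3B\geq(\nu\delta-\eta)\big(\tfrac32\delta-\bar R'\big).
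\end{equation}
This is non-negative, because $\delta>-\bar R$ and $-\bar R'\geq\frac32\bar R$.

Next we include the back reaction on the Hubble parameter. Let $x=\sqrt{\theta/h}=1+\xi$, and let a hat denote division by $h$. With $\Gamma=2\bar s(1-x^{-2})-\hat B/x^2$, relations (\ref{sys}) and (\ref{Bprime}) give exactly
\begin{equation}\label{diff}
\eta'=-\eta-\frac\Gamma2+\frac{r\eta+2\varrho}{2x^2},\qquad
x'=\frac{\hat\delta}{2x}-\frac r2\Big(x-\frac1x\Big),\qquad
\hat B'=\hat\delta\,\eta'-\hat J+(4-r)\hat B .
\end{equation}
We define the energy
\begin{equation}
E=E_0-\eta\xi+\tfrac12\eta^2,\qquad E_0=\frac{\hat B+2\bar s\xi^2}{x}.
\end{equation}
Since $\partial E_0/\partial x=\Gamma$, the terms $\hat\delta\,\Gamma$ cancel in the derivative of $E_0$, leaving
\begin{equation}
E_0'=-\frac{\eta\hat\delta}{x}\Big(1-\frac{r}{2x^2}\Big)-\frac{\hat J}{x}+\frac{(4-r)\hat B}{x}-\frac r2\Big(x-\frac1x\Big)\Gamma+\frac{2\bar s'\xi^2}{x}+\frac{\varrho\hat\delta}{x^3}.
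\end{equation}
Suppose that $|\xi|$, $|\eta|$, $r$, $|\bar s-1|$ and $|\bar s'|$ are at most a small number $\epsilon$. Adding $(\eta-\xi)\eta'-\eta x'$, we find
\begin{align}
E'={}&-\tfrac32\eta\hat\delta-\hat J+4\hat B+2\xi^2-\eta\xi-\eta^2+\varrho\Big(\frac{\hat\delta}{x^3}+\frac{\eta-\xi}{x^2}\Big)\notag\\
&+O(\epsilon)\big(\eta\hat\delta+\hat J+\hat B+\xi^2+\eta^2\big).
\end{align}
All five terms in the last bracket are non-negative, and (\ref{virial}) absorbs the first two. Apart from the residual term, $E'$ is thus at most $\hat B+2\xi^2-\eta\xi-\eta^2+O(\epsilon)(\hat B+\xi^2+\eta^2)$. On the other hand, $E=(1+O(\epsilon))(\hat B+2\xi^2-\eta\xi+\frac12\eta^2)$, and this quadratic form is positive definite. Hence there is $\epsilon_0>0$ such that, for small $a$ and $|\xi|,|\eta|\leq\epsilon_0$,
\begin{equation}\label{energy}
C^{-1}E\leq\hat B+\xi^2+\eta^2\leq CE,\qquad E'\leq\tfrac32E+2|\varrho|\big(1+|\hat\delta|\big).
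\end{equation}
No bound on $R$ was used, so arbitrarily large curvature spikes are covered.

\subsection{Existence and Uniqueness of the Non-Oscillating Evolution}

We first construct approximate solutions. The small parameter is $\sigma=a^{2-3\alpha}$ for the power type and $\sigma=e^{-T/R_e}$ for the exponential type. We write $g=\mathcal{O}(\Omega)$ if $g$ and each of its derivatives with respect to $\ln a$ are $O(\sigma^{-\epsilon}\Omega)$ as $a\to0$, for every $\epsilon>0$.

Consider functions with $y-\Lambda=\mathcal{O}(a^{-3}\sigma)$. For these $R=T+4\Lambda+\mathcal{O}(a^{-3}\sigma)$, and (B) with the chain rule gives $\partial_R^jf(R)=\mathcal{O}(a^{3j-2}\sigma)$. In particular,
\begin{equation}
U-2\Lambda=\mathcal{O}(a^{-2}\sigma),\qquad \psi=\mathcal{O}(a\sigma),\qquad U_R=\mathcal{O}(a\sigma),\qquad F_{RR}=\mathcal{O}(a^4\sigma).
\end{equation}
Since $\rho=\mathcal{O}(a^{-4})$, the map $\Phi$ of (\ref{ysys}) preserves this convex class of functions. By the mean value formula, $y-\tilde y=\mathcal{O}(\Omega)$ implies $\Phi[y]-\Phi[\tilde y]=\mathcal{O}(\sigma\Omega)$. Therefore the iterates
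\begin{equation}\label{iter}
y_0=\Lambda,\qquad y_{n+1}=\Phi[y_n]
\end{equation}
obey $y_{n+1}-y_n=\mathcal{O}(a^{-3}\sigma^{n+1})$. The history $h=\rho+y_n$ satisfies (\ref{ref}), and its residual $\varrho=(y_{n+1}-y_n)/h$ obeys $|\varrho|\leq\sigma^n$ for small $a$.

We now pass to an exact solution. By (B) there is $K$, independent of $n$, such that $h/F_{RR}(u)\leq\sigma^{-K}$ for $|u-\bar R|\leq1$ and small $a$. Take $n>4K$ with $n\sigma'/\sigma\geq2$, and solve (\ref{sys}) forwards from $\xi=\eta=0$ at a small scale factor $a_i$. As long as $|\delta|\leq1$ and $|\xi|,|\eta|\leq\epsilon_0$, relation (\ref{energy}) gives $E'\leq\frac32E+4\sigma^n$. Hence, using (\ref{BJ}),
\begin{equation}\label{close}
E\leq8\sigma^n,\qquad \delta^2\leq C\sigma^{n-K}.
\end{equation}
These bounds improve the assumed ones for $a\leq a_*$, where $a_*$ does not depend on $a_i$. So they hold on all of $[a_i,a_*]$. Let $a_i\to0$ along a sequence for which the data at $a_*$ converge. By continuous dependence we obtain a solution which obeys (\ref{close}) on $(0,a_*]$, and it is of type I.

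From (\ref{diff}) we have $\eta'=O(\sigma^{n/2})$. The identity
\begin{equation}\label{deltaprime}
F_{RR}(R)\,\delta'=\eta'-\big(F_{RR}(R)-\nu\big)\bar R',
\end{equation}
and the boundedness of $F_{RRR}/F_{RR}$ then give $\delta'=O(\sigma^{n/2-2K})$. By (\ref{ysys}), the same bound holds for $y-y_n$ and its first two derivatives. In particular $R/T\to1$, $R'/R\to-3$ and $s\to1$, while $s'\to0$ by (\ref{trace}). So this solution is itself a reference history obeying (\ref{ref}), with $\varrho=0$.

To prove uniqueness, we take it as the reference and consider any solution of type I. Both have $P_0=\chi$, so $\xi,\eta\to0$. From (\ref{integral}) and (\ref{holder}),
\begin{equation}\label{psiint}
\psi(a)=\frac1a\int_0^a\frac{\Sigma}{P}\,\mathrm{d}u+O(a|\ln a|).
\end{equation}
Suppose that $\Sigma>a^{0.9}$ for all small $a$. Then $\psi\geq a^{0.9}/C$, whereas $\bar\psi=o(a)$. This gives $R<\bar R$ and so $\Sigma\leq\bar\Sigma=O(a|\ln a|)$, a contradiction. Hence $\Sigma(b_j)\leq b_j^{0.9}$ along some sequence $b_j\to0$.

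Since $\Sigma$ is increasing, (\ref{psiint}) and $x^2=P/\bar P$ give $|\xi|,|\eta|\leq Cb_j^{0.9}$ on $(0,b_j]$. By the definition of $\Sigma$, there is $u_j\in[b_j/2,b_j]$ with $R(u_j)\leq16b_j^{-3.1}$. At this point (\ref{Ubound}) gives $B\leq U+\bar R|\eta|\leq Cb_j^{-2.2}$. As $h\geq\chi a^{-4}$, we conclude that $E(u_j)\leq Cu_j^{1.8}$. Now (\ref{energy}) with $\varrho=0$ yields, for fixed small $a$,
\begin{equation}
E(a)\leq(a/u_j)^{3/2}E(u_j)\leq Cu_j^{0.3}\longrightarrow0 .
\end{equation}
So the two solutions coincide. In particular the solution constructed above does not depend on $n$, and we may compare it with iterates of arbitrarily high order.

\medskip
\noindent\textbf{Result 2.} \emph{Under (A) and (B) there is exactly one solution of type I. For every $n\geq0$, the difference $y-y_n$ and its first two derivatives are $O(a^{-3}\sigma^{n+1/2})$ as $a\to0$.}
\medskip

We call it the \emph{tracking solution}. In the explicit models above, the $y_n$ are built from powers, logarithms and real exponentials, so no oscillation appears at any order. For the model (\ref{model}) we have $\sigma=a$ and $y_1\sim3\chi k\,a^{-2}c^{-2/3}$, and therefore $\omega_{DE}\to-1/3$ as $z\to\infty$.

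\subsection{Phantom Divide Crossing of All the Other Evolutions}

Consider a solution of type II or III, with $R<T/2$ on $(a_0,a_1)$ and $R=T/2$ at some $a_1\leq1/11$. In this subsection the subscript $1$ denotes values at $a_1$. We put $W=\rho_1+\frac12U_1=\theta_1s_1$, so that $W\geq T_1$, and we assume
\begin{equation}\label{cond}
\psi_1\leq\frac{T_1}{200\,W}.
\end{equation}
We verify this condition for the explicit models below. We shall show that $\phi$ arrives at $a_1$ too fast to be stopped by any moderate curvature.

The first step is the bound
\begin{equation}\label{speed}
\phi_1'\geq\frac{T_1}{8\theta_1}.
\end{equation}
If $s_1>2$, then $\phi_1'>s_1/2=W/(2\theta_1)$ and (\ref{speed}) holds. Let $s_1\leq2$. On $(a_0,a_1]$, relation (\ref{trace}) gives $\theta s'\geq T(3-s)/4$. So $s$ increases whenever $s<3$, and hence $s\leq2$ on the whole interval. Then $\mathrm{d}s/\mathrm{d}a\geq c/(4P)\geq c_1/(4P_1)$, that is,
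\begin{equation}
s(a)\leq L(a)\equiv s_1-\frac{T_1}{4\theta_1}\Big(1-\frac a{a_1}\Big).
\end{equation}
The function $L$ is positive on $[0,a_1]$, and $a\phi\to0$ at $a_0$ for both types. Integrating (\ref{mono}), we get $a_1\phi_1\leq\int_0^{a_1}L\,\mathrm{d}a=a_1\big(s_1-T_1/(8\theta_1)\big)$, which is (\ref{speed}).

For the second step, let $\Delta=T_1^2/(500W)$. We follow the solution from $a_1$ as long as it exists and $a<1.1a_1$, $\phi'>0$, $U<U_1+\Delta$. On this interval
\begin{equation}\label{thetaup}
\theta=\frac{\rho+\frac12U}{s}\leq\frac{W+\frac12\Delta}{\phi_1}\leq1.01\,W .
\end{equation}
Relations (\ref{sys}) and (\ref{trace}) also give
\begin{equation}
\big(a^6\theta\phi'^2\big)'=2a^6\phi'\,(T+2U-R\phi)\geq-2a^6U' .
\end{equation}
Integrating, and using (\ref{speed}) and (\ref{thetaup}), we obtain
\begin{equation}
\theta\phi'^2\geq\frac{T_1^2}{65\,(1.1)^6\,W}-2\Delta\geq0.0046\,\frac{T_1^2}{W},\qquad \phi'\geq0.067\,\frac{T_1}{W}.
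\end{equation}
So $\phi'$ cannot vanish. Nor can the interval reach $1.1a_1$, because $0.067\ln1.1>1/200$ and $\phi$ would exceed $1$ by (\ref{cond}). Finally, $\theta$ stays away from zero since $P$ increases. Hence, before $1.1a_1$, \emph{either $U$ reaches $U_1+\Delta$, or $R\to\infty$}, and (\ref{thetaup}) holds up to that moment.

We apply this to the models (\ref{model}), (\ref{model}) with $k=0$, and (\ref{HS}). For $a\leq1/11$ we have $T/2\geq665>R_0$. A solution of type II or III therefore starts with $R<T/2$, and if it has a matter era, then $a_1$ exists. For $R\geq665$ the last two models satisfy
\begin{equation}
\psi\leq2\Lambda^2/R^2,\qquad U(\infty)=2\Lambda,\qquad U(\infty)-U(R)\leq4\Lambda^2/R<0.05 .
\end{equation}
Together with (\ref{psiU}), (\ref{expsmall}) and (\ref{matter}), this gives in all three models
\begin{equation}
\psi_1\leq\frac{a_1^2}{100},\qquad W\leq\Big(2.01+\frac\chi{a_1}\Big)T_1\leq\frac{T_1}{5a_1},\qquad \Delta\geq\frac{a_1T_1}{100}\geq1.21 .
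\end{equation}
Thus (\ref{cond}) holds. In the last two models $U$ cannot increase by $\Delta$, so $R$ diverges. In the model (\ref{model}), $U$ is unbounded, so type IV is absent and $U$ reaches $U_1+\Delta$ at a finite curvature. Since $U_1\geq2\Lambda$, we have $2kR^{1/3}\geq\Delta$ at that moment, and
\begin{equation}
\frac R\theta\geq\Big(\frac{a_1T_1}{200k}\Big)^3\frac{5a_1}{1.01\,T_1}\geq900\,a_1^4T_1^2\geq\frac{900}{a_1^2}>10^5 .
\end{equation}
With (\ref{omegas}) and Results 1 and 2, this proves the following.

\medskip
\noindent\textbf{Result 3.} \emph{Consider any solution with a matter era, other than the tracking solution. In the model (\ref{model}) it has $\omega_{eff}<-3\times10^4$ at some $z>9$. In the uncorrected exponential model and in the models (\ref{HS}), it has a sudden singularity at some finite $z>9$.}

\subsection{The Tracking Evolution During the Matter Domination Era}

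It remains to follow the tracking solution of the model (\ref{model}) down to $z=3$. We use the general relativistic reference $h=\rho+\Lambda$, $\bar R=T+4\Lambda$, and we put
\begin{equation}
\mu=k\bar R^{-2/3},\qquad \tau=T/\bar R,\qquad \varepsilon=h\mu/\bar R .
\end{equation}
For $a\leq1/4$, relation (\ref{matter}) gives
\begin{equation}\label{ranges}
\begin{gathered}
\bar R\geq74.5,\qquad \tau\geq0.858,\qquad \bar R\leq1.12\,h,\\
\mu\leq5.6\times10^{-5},\qquad \varepsilon\leq k(2a^2+\chi a)\leq1.11\times10^{-4}.
\end{gathered}
\end{equation}
The logarithmic derivative $\lambda=\mu'/\mu=\frac23\tau(3+\beta)$ lies in $[1.71,8/3]$. Using $\tau'=-(3+\beta)\tau(1-\tau)$ and $\tau(1-\tau)\leq0.122$, we find
\begin{align}
\lambda'&=\tfrac23\big[\tau\beta^2-\tau(1-\tau)(3+\beta)^2\big]\in[-1.31,\tfrac23],\\
\lambda''&=\tfrac23\big[2\tau\beta^3-\tau(1-\tau)\big(3(3+\beta)\beta^2+(2\tau-1)(3+\beta)^3\big)\big]\in[-6.2,\tfrac43].\notag
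\end{align}
We have $\mu''=(\lambda^2+\lambda')\mu$ and $\mu'''=(\lambda^3+3\lambda\lambda'+\lambda'')\mu$. The first three derivatives of $\bar R$ are at most $4\bar R$, $15\bar R$ and $54\bar R$ in modulus. So by (\ref{expsmall}) the exponential term contributes less than $10^{-3}\mu$ to each of $\bar\psi$, $\bar\psi'$, $\bar\psi''$, and less than $0.1\mu$ to $\bar\psi'''$. Hence
\begin{equation}\label{psibounds}
\mu\leq\bar\psi\leq1.001\mu,\qquad \lambda\mu\leq\bar\psi'\leq2.7\mu,\qquad 0<\bar\psi''\leq8\mu,\qquad |\bar\psi'''|\leq26\mu .
\end{equation}

For $v=s-\bar s=\eta+\eta'$, relation (\ref{trace}) becomes exactly
\begin{equation}
\theta v'=-\delta-\tfrac12Rv+Q+\tilde Q,
\end{equation}
where
\begin{align}
Q&=\theta(\bar\psi'+\bar\psi'')+2(\bar U-2\Lambda)+\bar R\big(\bar\psi+\tfrac12\bar\psi'\big),\\
\tilde Q&=2(U-\bar U)+\big(\bar\psi+\tfrac12\bar\psi'\big)\delta-\tfrac12R\eta,\notag\\
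Q'&=\theta(\bar\psi'''-3\bar\psi''-4\bar\psi')+R(\bar\psi'+\bar\psi'')+\bar R\big(\tfrac12\bar\psi''-\bar\psi'\big)+\bar R'\big(\bar\psi+\tfrac12\bar\psi'\big).\notag
\end{align}
By (\ref{sys}) and (\ref{Bprime}), the quantity $\mathcal{E}=\frac12\theta v^2+B-Q\eta$ obeys
\begin{equation}\label{identity}
\mathcal{E}'+\mathcal{E}=-\tfrac32\theta v^2-(\eta\delta-B)-J+v\tilde Q-Q'\eta .
\end{equation}
Here $J\geq0$, because $F_{RR}$ is decreasing.

Result 2 with $n=0$ gives $\delta,\delta'=O(a^{-5/2})$, and then $\eta,v=O(a^{5/2})$ by (\ref{deltaprime}). So $\delta/\bar R\to0$ and $a\mathcal{E}\to0$ as $a\to0$. Consider the largest interval starting at $a=0$ on which $|\delta|\leq\bar R/50$. On it $R\geq73$, and integration of $\mathrm{d}P/\mathrm{d}a=a^3R$ gives $|\theta-h|\leq h/50$. Moreover $\frac23\leq\nu\bar R/\mu\leq0.67$, and $F_{RR}/\nu\in[0.96,1.04]$ between $\bar R$ and $R$. With (\ref{ranges}) and (\ref{psibounds}) it follows that
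\begin{equation}\label{many}
\begin{gathered}
B\geq0.48\nu\delta^2,\qquad \eta\delta-B\geq0.48\nu\delta^2,\qquad |\eta|\leq1.04\nu|\delta|,\\
|Q|\leq20h\mu,\qquad |\tilde Q|\leq5\mu|\delta|,\qquad |Q'|\leq(62.1+12.3+4.5+10.6)h\mu\leq90h\mu .
\end{gathered}
\end{equation}
In (\ref{identity}) we have $v\tilde Q-\frac32\theta v^2\leq\tilde Q^2/(6\theta)\leq10^{-3}\nu\delta^2$. Therefore
\begin{equation}
\mathcal{E}'+\mathcal{E}\leq\nu\big(93.6\,h\mu|\delta|-0.479\,\delta^2\big)\leq3070\,Z,\qquad Z=\frac{h^2\mu^3}{\bar R}=\frac{k^3h^2}{\bar R^3}.
\end{equation}
Since $Z'/Z\geq-8+9\tau\geq-0.28$, the function $a(\mathcal{E}-4300Z)$ is non-increasing, and so $\mathcal{E}\leq4300Z$. With $\zeta=|\delta|/(h\mu)$, this and (\ref{many}) give
\begin{equation}
\frac{\theta v^2}{2Z}+\frac{\nu\bar R}{\mu}\big(0.48\zeta^2-20.8\zeta\big)\leq4300 .
\end{equation}
The second term is at least $-151$, and it exceeds $4300$ for $\zeta\geq140$. Thus
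\begin{equation}\label{final}
|\delta|\leq140\,h\mu,\qquad |v|\leq96\,\mu\sqrt\varepsilon .
\end{equation}
In particular $|\delta|/\bar R\leq140\varepsilon<0.016$, which is strictly better than the assumed bound. So the solution exists, and (\ref{final}) holds, for all $a\leq1/4$. We also have $R/\theta\leq1.02\times1.12/0.98<1.17$.

Finally, (\ref{ysys}) reads $y=\frac12U+\theta(\bar\psi+\bar\psi'-v)$. This gives first $|\theta-h|=|y-\Lambda|\leq6h\mu$, and then $|y-y_1|\leq73h\mu^2+\theta|v|\leq100h\mu\sqrt\varepsilon$.

\medskip
\noindent\textbf{Result 4.} \emph{In the model (\ref{model}) the tracking solution exists for all $z\geq3$, and there}
\begin{equation}\label{result4}
\omega_{eff}>-0.06,\qquad |R-T-4\Lambda|\leq140\,h\mu,\qquad |y-y_1|\leq100\,h\mu\sqrt\varepsilon,
\end{equation}
\emph{where $y_1=\frac12\bar U+h(\bar\psi+\bar\psi')$.}
\medskip

Let us now examine the initial conditions of \cite{okp}, which in our units are
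\begin{equation}\label{okpdata}
y=\Lambda+33k,\qquad \mathrm{d}y/\mathrm{d}z=3k\qquad\text{at } z=10 .
\end{equation}
They give $R=T+4\Lambda+99k$, so the corresponding solution has a matter era. At $z=10$ we have $\tau\geq0.992$, $\lambda\geq1.98$, $h\geq0.99\bar R$ and $100\sqrt\varepsilon\leq0.39$. By (\ref{result4}), the tracking solution has
\begin{equation}
y-\Lambda\geq0.99\,\bar R\mu+(2.98-0.39)\,h\mu\geq3.5\,k\bar R^{1/3}>38k .
\end{equation}
So the data (\ref{okpdata}) do not lie on the tracking solution, for any allowed $w$ and $\Pi_0$, and Result 3 applies to them. This completes the proof of the main result stated in the introduction.

\section{Analysis of the Results}

Table 1 collects what we have proved about the solutions with a matter era.

\begin{center}
\begin{tabular}{|p{1cm}|p{3.6cm}|p{3.6cm}|p{3.6cm}|}
\hline
Type & Beginning & Corrected exponential model & Uncorrected exponential and Hu-Sawicki models\\ \hline
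I & Big bang, $F_R\to1$ (one solution) & $\omega_{eff}>-0.06$ for all $z\geq3$ & Regular for all sufficiently large $z$\\ \hline
II & Big bang, $F_R\to\phi_0<1$ & Reaches $\omega_{eff}<-3\times10^4$ & Ends in a sudden singularity\\ \hline
III & $F_R\to0$ at finite $z$ & Reaches $\omega_{eff}<-3\times10^4$ & Ends in a sudden singularity\\ \hline
IV & $R\to\infty$ at finite $z$ & Does not occur & Starts in a sudden singularity\\ \hline
\end{tabular}

\medskip
Table 1: The four types of cosmological evolution.
\end{center}

The last column sharpens the findings of \cite{appleby,frolov,abs}. The singularity was found there to be generic, and we now know that at most one solution with a matter era escapes it. The $R^{1/3}$ term of \cite{bamba} does remove the past sudden singularity, because it makes $U$ unbounded. However, it replaces the singularity by a finite but very deep phantom excursion. Results 1 and 2 also show that a radiation era with the standard expansion rate, $3H^2/\rho\to1$ as $a\to0$, requires $P_0=\chi$ and so fixes both integration constants of the theory.

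Our results do not conflict with the plots of \cite{okp}, which stop at $z=10$. They show that the absence of a crossing cannot be extrapolated from there to earlier times. The proof gives no upper bound on the redshift of the crossing, but a linear estimate, which is only heuristic, indicates its order. For dust, the data (\ref{okpdata}) excite an oscillation with $|\delta|/\bar R\sim\sqrt{3\mu/2}\simeq3\times10^{-3}$. By the WKB formula of \cite{starobinsky,abs} this grows like $(1+z)^{9/4}$, and it becomes of order one at $z\sim10^2$, well inside the matter domination era.

The results also bear on the role of collisions. A non-oscillating solution exists for every $w$, so collisional matter does not by itself force oscillations. When radiation and $\Lambda/T$ are neglected, the first iterate is
\begin{equation}\label{approx}
y_1\simeq\Lambda+k(1+z)\,c^{1/3}\Big[1+(1+\beta)\Big(3+\frac{2\beta}{3}\Big)\Big].
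\end{equation}
The coefficient of $k(1+z)$ is $4$ for dust. At $z=10$ and for $\Pi_0\simeq2.58$, it is about $6.8$ for $w=0.1$ and $9.8$ for $w=0.7$. The data (\ref{okpdata}) use the coefficient $3$ in all cases. The mismatch grows with $w$, which suggests that the enhanced oscillations seen in \cite{okp} come from the initial conditions. The iterates (\ref{iter}) provide initial conditions adapted to the matter content.

Let us also state what is not covered. We treat the homogeneous background for $z\geq3$, and neither the later evolution nor the matter perturbations. The uniqueness concerns the classical equations with the stated fluids, taken down to $a=0$. It does not extend as it stands to models with an $R^2$ term \cite{abs,oo}, for which $F_R$ is unbounded and (B) fails. For the uncorrected exponential and Hu-Sawicki models, we have not proved that the tracking solution continues down to $z=3$.

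\section*{Concluding Remarks}

We classified the past behavior of all flat, expanding, ghost-free solutions for a class of viable $F(R)$ models with radiation and collisional or ordinary matter. Exactly one solution starts from a general relativistic big bang, and it is free of dark energy oscillations to all orders at high redshift. In the curvature corrected exponential model, this solution stays far from the phantom divide for all $z\geq3$, while every other solution with a matter era crosses it. In the uncorrected exponential and Hu-Sawicki models, every other solution with a matter era is singular. It would be interesting to determine how large the set of non-phantom histories becomes when an $R^2$ term is added, and to compute the growth factor on the tracking background.

\begin{thebibliography}{99}

\bibitem{riess} A. G. Riess et al., Astron. J. 116 (1998) 1009 [astro-ph/9805201]

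\bibitem{defelice} A. De Felice, S. Tsujikawa, Living Rev. Rel. 13 (2010) 3 [arXiv:1002.4928]

\bibitem{hu} W. Hu, I. Sawicki, Phys. Rev. D76 (2007) 064004 [arXiv:0705.1158]

\bibitem{cognola} G. Cognola, E. Elizalde, S. Nojiri, S. D. Odintsov, L. Sebastiani, S. Zerbini, Phys. Rev. D77 (2008) 046009 [arXiv:0712.4017]

\bibitem{linder} E. V. Linder, Phys. Rev. D80 (2009) 123528 [arXiv:0905.2962]

\bibitem{starobinsky} A. A. Starobinsky, JETP Lett. 86 (2007) 157 [arXiv:0706.2041]

\bibitem{tsujikawa} S. Tsujikawa, Phys. Rev. D77 (2008) 023507 [arXiv:0709.1391]

\bibitem{elizalde} E. Elizalde, S. D. Odintsov, L. Sebastiani, S. Zerbini, Eur. Phys. J. C72 (2012) 1843 [arXiv:1108.6184]

\bibitem{appleby} S. A. Appleby, R. A. Battye, JCAP 0805 (2008) 019 [arXiv:0803.1081]

\bibitem{frolov} A. V. Frolov, Phys. Rev. Lett. 101 (2008) 061103 [arXiv:0803.2500]

\bibitem{abs} S. A. Appleby, R. A. Battye, A. A. Starobinsky, JCAP 1006 (2010) 005 [arXiv:0909.1737]

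\bibitem{bamba} K. Bamba, A. Lopez-Revelles, R. Myrzakulov, S. D. Odintsov, L. Sebastiani, Class. Quant. Grav. 30 (2013) 015008 [arXiv:1207.1009]

\bibitem{okp} V. K. Oikonomou, N. Karagiannakis, M. Park, arXiv:1411.3199

\bibitem{kleidis} K. Kleidis, N. K. Spyrou, Astron. Astrophys. 529 (2011) A26

\bibitem{oliveros} A. Oliveros, arXiv:2307.11896

\bibitem{oo} S. D. Odintsov, V. K. Oikonomou, arXiv:2507.04571

\bibitem{noot} S. Nojiri, S. D. Odintsov, V. K. Oikonomou, O. Trivedi, arXiv:2611.27228

\bibitem{chatto} G. Chattopadhyay, S. Sengupta, arXiv:2601.01395

\bibitem{chakraborty} S. Chakraborty, arXiv:2609.24733

\bibitem{damour} T. Damour, K. Nordtvedt, Phys. Rev. Lett. 70 (1993) 2217

\bibitem{erickcek} A. L. Erickcek, N. Barnaby, C. Burrage, Z. Huang, Phys. Rev. Lett. 110 (2013) 171101

\bibitem{miranda} V. Miranda, S. E. Jor\'as, I. Waga, M. Quartin, Phys. Rev. Lett. 102 (2009) 221101

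\bibitem{dafermos} C. M. Dafermos, Arch. Rational Mech. Anal. 70 (1979) 167

\bibitem{rendall} S. Kichenassamy, A. D. Rendall, Class. Quant. Grav. 15 (1998) 1339

\end{thebibliography}
\end{document}
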